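\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathrm{Sym}}
\title{Transition Probabilities and the Measurement of the Curvature of Projective State Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Leifer suggested that the curvature of the state space $CP(N)$ should be observable. We find exactly how many generic states are needed to observe it from their mutual distances. For $n\ge 2N+1$ we prove that the number of independent transition probabilities among $n$ pure states is $\min\{n(n-1)/2,\ 2Nn-N(N+2)\}$. It follows that the distances fix the curvature, up to finitely many values, if and only if $\binom{n-2N}{2}>N(N-1)$. The threshold is $n=(2+\sqrt2)N+O(1)$. With at most one more state, the transition probabilities determine the states up to a Wigner symmetry, and hence all their geometric phases up to a common sign.
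\end{abstract}

\section{Introduction}

Near the beginning of his textbook \cite{Weinberg}, Weinberg asks whether the distances between four towns reveal that the world is flat. Four points on a plane have five shape parameters and six distances, so the distances obey one identity. On a sphere the corresponding identity contains the radius and becomes an equation for it. Wald based a coordinate-free definition of curvature on this fact \cite{Wald,Blumenthal}. The polarization states of light form a sphere, so four such states reveal the curvature of the state space of a two-level system.

Leifer \cite{Leifer} argued that the curvature of the state space $CP(N)$ of an $(N+1)$-level system should be observable as well, and sketched a test. We prove an exact form of this claim for every $N$: {\bf the mutual distances of $n$ generic states measure the curvature of $CP(N)$ if and only if $\binom{n-2N}{2}>N(N-1)$}. The relation to earlier work is as follows.

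A. The test in \cite{Leifer} compares the flat Hilbert interval (chord) with the Fubini--Study interval (arc). It is conditional on a physical realization of both. For a unit vector $\Psi$ the two differ by
\[
\|d\Psi\|^2-d\theta^2=|\langle\Psi,d\Psi\rangle|^2
\]
(see \cite{PV}), and a change of phase convention removes this difference along any given path. We use only arcs, which do not depend on that convention.

B. A triangle in $CP(N)$, $N\ge2$, is not determined by its sides \cite{Brehm}. The known complete invariants of a set of states \cite{CW,OBG}, and the recent tomography of Gram matrices \cite{Kotowski}, therefore use products of three or more amplitudes. They assume nothing about the dimension. We show that, when the dimension is known, these products are determined by the transition probabilities of about $3.41N$ states.

C. Transition probabilities alone give inequalities that witness the dimension \cite{GB}. They can also be treated as scalar products of density matrices, in the spirit of \cite{Stark}. This gives the identity $\det(|\langle\Psi_i,\Psi_j\rangle|^2)=0$, but only for $n>(N+1)^2$. Goucha and Gouveia \cite{GG} study the moduli of the entries of general low-rank complex matrices, without the Hermitian constraint. We know of no earlier determination of the thresholds below for general $N$.

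D. Counting parameters shows that an identity must exist once the distances outnumber the parameters. The difficulty is to show that no identity appears earlier, and that the distances detect every deformation from then on. In flat $\C^N$ the same count fails, because distances there do not see the complex structure. Our proof shows that the curvature recovers the $N(N-1)$ missing parameters as early as the count allows.

E. We borrow from rigidity theory the use of generic ranks \cite{AR} and of vectors annihilating the differential, or stresses \cite{Connelly}. Differentiating the relation between a stress and a kernel vector is a standard device for secant varieties \cite{CC}. The use of one spare point to pass from local to global uniqueness follows Tanigawa's Euclidean theorem \cite{Tanigawa}. The passage from probabilities to lengths uses a theorem of Ax \cite{Ax}.

\subsection{Distances in CP(N), Parameter Count and Main Statements}

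Let $N\ge1$. For states $p=(p_1,\dots,p_n)\in CP(N)^n$ with unit vectors $\Psi_i$ and projectors $P_i$, put
\begin{equation}
f_{ij}=\tr P_iP_j=\cos^2\theta_{ij},\quad 0\le\theta_{ij}\le\frac\pi2,
\qquad \gamma_{ijk}=\arg\tr P_iP_jP_k .
\end{equation}
The phase $\gamma_{ijk}$ is, up to a sign convention, the holonomy around the geodesic triangle, that is, the flux of the curvature form through it \cite{MS}.

In the space $CP_R(N)$ of holomorphic sectional curvature $4/R^2$ the distances are $d_{ij}=R\theta_{ij}$. The number $R$ has content when lengths are measured in an independent unit. For example, the shortest transit times at a fixed but unknown energy spread $\sigma_E$ are such distances, with $R=\hbar/\sigma_E$ \cite{AA}.

We assume $n\ge2N+1$ and write
\begin{equation}
K=\binom n2,\quad D=2Nn-N(N+2),\quad
\Delta(n)=K-D=\binom{n-2N}2-N(N-1).
\end{equation}
The set $\mathcal U$ of tuples with all $\theta_{ij}\in(0,\pi/2)$ is open and of full measure. It is connected, since its complement is a union of submanifolds of codimension at least two. A tuple in $\mathcal U$ is determined up to a unitary map by its Gram matrix, normalized to have a positive first row. Equivalently, it is determined by the $f_{ij}$ and $\gamma_{1jk}$ \cite{CW}.

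These normalized matrices form a semialgebraic set $\mathcal G$ of dimension $D$. Indeed, $PU(N+1)$ has dimension $N(N+2)$ and acts freely on the tuples in $\mathcal U$ that span $\C^{N+1}$. Tuples that span a smaller space $\C^{N'+1}$ contribute only $2N'n-N'(N'+2)<D$ parameters.

A real-analytic family of linear maps over a connected manifold has its largest rank outside a proper analytic subset. We call this the generic rank.

\begin{theorem}\label{T1}
The differential of $f=(f_{ij})_{i<j}:CP(N)^n\to\R^K$ has generic rank $\min\{K,D\}$.
\end{theorem}

\begin{theorem}\label{T2}
Fix $R>0$. For almost every $p$, the set of $R'>0$ such that the numbers $R\theta_{ij}(p)$ are the mutual distances of $n$ points of $CP_{R'}(N)$
\begin{itemize}
\item[(a)] contains an interval around $R$ if $\Delta(n)\le0$;
\item[(b)] is finite if $\Delta(n)\ge1$;
\item[(c)] equals $\{R\}$ if $\Delta(n)\ge2$.
\end{itemize}
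\end{theorem}

\begin{theorem}\label{T3}
For almost every $p$, consider the tuples $q$ with $f(q)=f(p)$.
\begin{itemize}
\item[(a)] If $\Delta(n)<0$, every phase $\gamma_{ijk}(q)$ takes a whole interval of values.
\item[(b)] If $\Delta(n)\ge0$, there are finitely many $q$ up to unitary maps.
\item[(c)] If $n\ge2N+2$ and $\Delta(n-1)\ge0$, every $q$ is the image of $p$ under a unitary or antiunitary map.
\end{itemize}
\end{theorem}

Since $\Delta(2N+1)\le0$, deleting states shows that Theorem \ref{T2}(a) also holds for $n\le2N$. The least number of generic states that measures the curvature is therefore
\begin{equation}
n_*(N)=2N+1+\Bigl\lfloor\tfrac12\bigl(1+\sqrt{8N^2-8N+1}\,\bigr)\Bigr\rfloor .
\end{equation}
The table compares it with the number needed for the determinant identity in C.
\[
\begin{array}{c|cccccc}
N&1&2&3&4&5&10\\ \hline
n_*(N)&4&7&11&14&17&34\\
(N+1)^2+1&5&10&17&26&37&122
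\end{array}
\]

\section{Independence of the Transition Probabilities}

We prove Theorem \ref{T1}. The bound $\rank df\le\min\{K,D\}$ follows from unitary invariance. Put
\[
m=n-2N-1,\qquad \mu=\min\{N(N-1),\ m(m+1)/2\}.
\]
Then $\min\{K,D\}=2Nn-N(2N+1)+\mu$, and it is enough to find one tuple at which the rank is at least this large.

\medskip\noindent{\bf Step 1. The flat limit.}
Regard $\C^N$ as a real space, with $J$ the multiplication by $i$. Write the scalar product, linear in its second argument, as $\langle x,x'\rangle=g(x,x')+i\omega(x,x')$. Then $\omega(x,x')=g(Jx,x')$. For the states $\Psi_i\propto(1,\sqrt t\,x_i)$,
\begin{align}
-\frac1t\log f_{ij}={}&|x_i-x_j|^2-t\,\omega(x_i,x_j)^2\notag\\
&-t\Bigl[\tfrac12|x_i|^4+\tfrac12|x_j|^4-g(x_i,x_j)^2\Bigr]+O(t^2).\label{flat}
\end{align}
The left side is analytic in $(x,t)$ near $t=0$. Let $A_0+tA_1+O(t^2)$ be its differential in $x$. Taking a Schur complement gives, for small $t>0$,
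\begin{equation}\label{schur}
\rank df\ \ge\ \rank A_0+\rank\bigl(A_1:\ker A_0\to\operatorname{coker}A_0\bigr).
\end{equation}
If the $x_i$ affinely span $\R^{2N}$, the kernel of $A_0$ consists of the infinitesimal Euclidean motions \cite{AR}. So $\rank A_0=2Nn-N(2N+1)$, and we must make the last term of (\ref{schur}) at least $\mu$.

Take an infinitesimal rotation $\dot x_i=Bx_i$ with $B\in so(2N)$. It leaves the bracket in (\ref{flat}) unchanged, so its image under $A_1$ is
\begin{equation}\label{A1}
-2\,\omega(x_i,x_j)\,\delta(x_i,x_j),\qquad \delta(x,x')=g\bigl((JB-BJ)x,x'\bigr).
\end{equation}
The operator $C=JB-BJ$ is skew and anticommutes with $J$. Every such $C$ occurs, with $B=-JC/2$. Thus $\delta$ runs over the space $\mathcal D$ of real alternating forms with $\delta(Jx,Jx')=-\delta(x,x')$. These are the imaginary parts of the complex-bilinear alternating forms, so $\dim\mathcal D=N(N-1)$.

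For a real basis $u$ of $\C^N$, let $\omega_u$ and $\delta_u$ be the matrices of the two forms. Since $\tr JC=0$,
\begin{equation}\label{trace}
\tr(\omega_u^{-1}\delta_u)=0\qquad(\delta\in\mathcal D).
\end{equation}

\medskip\noindent{\bf Step 2. The choice of points.}
Call $z\in\R^n$ a dependence if $\sum z_i=0$ and $\sum z_ix_i=0$. For two dependences $z,z'$, consider the functional $(w_{ij})\mapsto\sum_{i,j}z_iz'_jw_{ij}$, where $w_{ji}=w_{ij}$ and $w_{ii}=0$. It vanishes on the image of $A_0$, whose elements are $2g(x_i-x_j,\dot x_i-\dot x_j)$.

Index a real basis $u$ by $I=\{\pm1,\dots,\pm N\}$, and let $y$ be a real $I\times m$ matrix. As our $n$ points we take
\[
0,\qquad u_k\ \ (k\in I),\qquad v_a=\eta\sum_k y_{ka}u_k\ \ (1\le a\le m).
\]
For each $a$ there is a dependence $z^a$ with coefficients $y_{ka}$ at $u_k$, $-1/\eta$ at $v_a$, and $0$ at the other $v_b$.

Apply the functionals of the pairs $(z^a,z^b)$ to (\ref{A1}). The product $\omega(x,x')\delta(x,x')$ is quadratic in each argument. So the origin contributes nothing, and the points $v_a$ contribute $O(\eta)$. Up to the factor $-2$, the limit as $\eta\to0$ is the linear map
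\begin{equation}\label{rho}
\rho_{u,y}:\mathcal D\to\Sym_m,\qquad \delta\mapsto y^T(\omega_u\circ\delta_u)\,y .
\end{equation}
Here $\circ$ is the entrywise product, and $\Sym_m$ is the space of real symmetric $m\times m$ matrices. Rank is lower semicontinuous, so {\bf it remains to find $u$ and $y$ with $\rank\rho_{u,y}\ge\mu$}.

There is nothing to prove if $N=1$ or $m=0$. If $m\ge2N$, we may set all but $2N-1$ columns of $y$ to zero, since $\mu=N(N-1)$ already for $m=2N-1$. So assume $N\ge2$ and $1\le m\le2N-1$.

\medskip\noindent{\bf Step 3. Making the weights independent.}
In (\ref{rho}) the weights $\omega_u$ and the matrices $\delta_u$ depend on the same basis. We separate them by perturbing a Darboux basis. This is a basis with $\omega_u=\Omega$, where $\Omega_{k,-k}=\sgn k$ and all other entries vanish.

Fix such a basis, and write $\delta_{kl}=\delta(u_k,u_l)$ and $\pi(\delta)=(\delta_{k,-k})_{k=1}^N$. By (\ref{trace}), $\pi(\mathcal D)$ lies in the hyperplane $H=\{c\in\R^N:\sum c_k=0\}$. For $0<k<l$, the element
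\[
\delta(x,x')=\operatorname{Im}\bigl(\langle u_k,x\rangle\langle u_l,x'\rangle-\langle u_l,x\rangle\langle u_k,x'\rangle\bigr)
\]
of $\mathcal D$ has $\pi(\delta)=g(u_k,u_l)(e_l-e_k)$. Any basis $u_1,\dots,u_N$ of $\R^N\subset\C^N$ extends to a Darboux basis, so these factors $g(u_k,u_l)$ are generically nonzero. Hence for a generic Darboux basis
\begin{equation}\label{H}
\pi(\mathcal D)=H,\qquad \mathcal D_1:=\ker\pi\ \text{ has dimension }(N-1)^2 .
\end{equation}

Call a pair $\{k,l\}\subset I$ free if $|k|\ne|l|$. Let $W$ be an antisymmetric matrix supported on the free pairs. For $c\in\R^N$, let $E(c)$ be the symmetric matrix with $c_k$ in the positions $(k,-k)$ and $(-k,k)$, and zeros elsewhere. On the space $\R^N\oplus\mathcal D_1$, of dimension $N(N-1)+1$, define
\begin{align}
\Lambda(c,\delta)&=y^T\bigl(E(c)+W\circ\delta_u\bigr)y,\\
L(c,\delta)&=\sum_{k=1}^Nc_k-\sum_{\{k,l\}\ \mathrm{free}}\sgn(kl)\,W_{-k,-l}\,\delta_{kl}.
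\end{align}

\begin{lemma}\label{L1}
If (\ref{H}) holds, there is a basis $u'$ with $\rank\rho_{u',y}\ge\rank(\Lambda|_{\ker L})$.
\end{lemma}

\begin{proof}
The map from bases to their matrices $\omega_u$ is a submersion. So there is a smooth family of bases $u(\epsilon)$ with $u(0)=u$ and $\omega_{u(\epsilon)}=\Omega+\epsilon W$. Let $b_k(\delta)$ be the derivative of $\delta(u_k(\epsilon),u_{-k}(\epsilon))$ at $\epsilon=0$. Differentiating (\ref{trace}) and using $\Omega^{-1}=-\Omega$ gives
\[
\sum_{k=1}^Nb_k(\delta)=\tfrac12\tr(\Omega W\Omega\,\delta_u)=\sum_{\{k,l\}\ \mathrm{free}}\sgn(kl)\,W_{-k,-l}\,\delta_{kl}.
\]
Thus $c-b(\delta)\in H$ whenever $(c,\delta)\in\ker L$. By (\ref{H}) we can choose $\delta'\in\mathcal D$, linearly in $(c,\delta)$, with $\pi(\delta')=c-b(\delta)$. Then
\[
(\Omega+\epsilon W)\circ(\epsilon^{-1}\delta+\delta')_{u(\epsilon)}=E(c)+W\circ\delta_u+O(\epsilon).
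\]
So $\Lambda|_{\ker L}$ is a limit of maps that factor through $\rho_{u(\epsilon),y}$. Take $u'=u(\epsilon)$ with $\epsilon\ne0$ small.
\end{proof}

\medskip\noindent{\bf Step 4. An alternative forced by symmetry.}

\begin{lemma}\label{L2}
For generic $(u,W,y)$ with $u$ a Darboux basis, $\Lambda$ is injective or surjective.
\end{lemma}

\begin{proof}
The parameters form a connected analytic manifold, because $Sp(2N,\R)$ is connected. Consider the map
\[
\widehat\Lambda(c,\delta)=\bigl(y^T(E(c)+W\circ\delta_u)y,\ \pi(\delta)\bigr)
\]
on the fixed space $\R^N\oplus\mathcal D$. Its kernel is $\ker\Lambda$. Let $r$ be its generic rank. For a free pair, let $r_{kl}$ be the generic rank of $(\widehat\Lambda,\delta_{kl})$.

Permuting the $N$ planes of a Darboux basis, or replacing $(u_k,u_{-k})$ by $(u_{-k},-u_k)$, gives another Darboux basis. Transform $W$ like $\delta_u$, and permute $c$ and the rows of $y$ accordingly. This leaves the first component of $\widehat\Lambda$ unchanged and permutes the entries of the second. These operations are transitive on the free pairs. Hence all the $r_{kl}$ are equal, either to $r$ or to $r+1$.

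Choose parameters at which all these generic ranks are attained. We also require $y$ to be generic in two respects. First, $y$ has rank $m$ and its column space contains no coordinate vector; this is possible since $m<2N$. Second, if $y_k\in\R^m$ denote the rows of $y$, the $N$ matrices $y_ky_{-k}^T+y_{-k}y_k^T$ are linearly independent or span $\Sym_m$. This is possible since matrices of this form span $\Sym_m$, so they can be chosen one at a time.

{\it Case $r_{kl}=r$.} Every $(c,\delta)\in\ker\Lambda$ has $\delta_{kl}=0$ on the free pairs. Since also $\pi(\delta)=0$, we have $\delta=0$. Now
\[
\Lambda(c,0)=\sum_kc_k\,(y_ky_{-k}^T+y_{-k}y_k^T).
\]
If these $N$ matrices are independent, $\Lambda$ is injective. Otherwise they span $\Sym_m$, and $\Lambda$ is surjective.

{\it Case $r_{kl}=r+1$.} No functional $\delta_{kl}$ with $\{k,l\}$ free vanishes on $\ker\Lambda$. So some $\kappa=(c,\delta)\in\ker\Lambda$ has $\delta_{kl}\ne0$ for all free pairs. Let $s\in\Sym_m$ be orthogonal to the image of $\Lambda$, and put $S=ysy^T$. Orthogonality to the matrices $\Lambda(c',0)$ gives $S_{k,-k}=0$.

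Now vary one entry $W_{kl}=-W_{lk}$, keeping $u$ and $y$ fixed. The rank is locally constant, so $\kappa$ extends to a smooth family of kernel vectors, and $\dot\Lambda\kappa+\Lambda\dot\kappa=0$. Pairing with $s$ gives
\begin{equation}
0=\tr(s\,\dot\Lambda\kappa)=2S_{kl}\delta_{kl}.
\end{equation}
Hence $S$ is diagonal. Its columns lie in the column space of $y$, which contains no coordinate vector. So $S=0$, and therefore $s=0$. Thus $\Lambda$ is surjective.
\end{proof}

\medskip\noindent{\bf Step 5. Restriction to the hyperplane.}
Choose parameters satisfying Lemma \ref{L2} and (\ref{H}), with $W_{kl}\ne0$ on all free pairs. If $\Lambda$ is injective, then $\rank(\Lambda|_{\ker L})=N(N-1)\ge\mu$.

Otherwise $\Lambda$ is surjective and has a kernel vector $(c,\delta)\ne0$. For nonzero real numbers $\tau_k$, $k\in I$, make the replacement
\[
W_{kl}\to\tau_k\tau_lW_{kl},\qquad y_k\to y_k/\tau_k,\qquad c_k\to\tau_k\tau_{-k}c_k .
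\]
The new $\Lambda$ is still surjective, and the new $(c,\delta)$ is in its kernel. The new $L$ takes on this vector the value
\[
\sum_{k=1}^N\tau_k\tau_{-k}c_k-\sum_{\{k,l\}\ \mathrm{free}}\sgn(kl)\,\tau_{-k}\tau_{-l}W_{-k,-l}\,\delta_{kl}.
\]
The monomials in $\tau$ are distinct, and their coefficients are not all zero. So the value is nonzero for some $\tau$. For that $\tau$, the subspaces $\ker L$ and $\ker\Lambda$ together span the domain. Hence $\Lambda|_{\ker L}$ is surjective, of rank $m(m+1)/2\ge\mu$.

In both cases Lemma \ref{L1} gives $\rank\rho_{u',y}\ge\mu$. This proves Theorem \ref{T1}. \qed

\section{Testing of the Curvature}

{\bf Measurement of the radius.}
We prove Theorem \ref{T2}. If $\Delta(n)\le0$, Theorem \ref{T1} shows that $\theta=(\theta_{ij})$ is a submersion at almost every $p$. Its image then contains $(R/R')\theta(p)$ for all $R'$ near $R$. This is (a).

Let $\Delta(n)\ge1$, and denote pairs $ij$ by a single letter $e$. The Zariski closure $X\subset\C^K$ of the image of $f$ is irreducible, of dimension $D<K$. We use the following case of Ax's theorem \cite[Theorem 3]{Ax}. {\it Let $\xi_1,\dots,\xi_r$ be complex-valued real-analytic functions on a ball, linearly independent over $\mathbb Q$ modulo constants. Then}
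\begin{equation}\label{ax}
\trdeg_\C\C(\xi_1,\dots,\xi_r,e^{\xi_1},\dots,e^{\xi_r})\ \ge\ r+\text{\it generic rank of }(d\xi_1,\dots,d\xi_r).
\end{equation}

The functions $\theta_e$ are linearly independent modulo constants on every ball in $\mathcal U$. Indeed, a relation would extend to $\mathcal U$ by analyticity, and to all tuples by continuity. But at a generic tuple with $p_i=p_j$, the angle $\theta_{ij}$ is the only one that is not differentiable.

Put $\zeta_e=\exp(2i\theta_e)$, so that $f_e=(2+\zeta_e+\zeta_e^{-1})/4$ and $\trdeg\C(\zeta)=D$. By (\ref{ax}), {\it the $\theta_e$ are algebraically independent over $\C(\zeta)$}.

Let $h$ be a nonzero real polynomial of least degree that vanishes on $X$. By minimality, some derivative $\partial_eh$ does not vanish on $X$. Every admissible $R'$ gives a root $\lambda=R/R'$ of the entire function
\begin{equation}\label{eqR}
h_p(\lambda)=h\bigl((\cos^2\lambda\theta_e(p))_e\bigr),
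\end{equation}
and this root lies in the bounded interval $0<\lambda\le\pi/(2\max_e\theta_e)$. We have
\[
h_p'(1)=-\sum_e\partial_eh(f)\,\sin(2\theta_e)\,\theta_e .
\]
This is a nonzero linear form in the $\theta_e$ over $\C(\zeta)$, so it is nonzero for almost every $p$. For such $p$ the interval contains finitely many roots, and {\bf the true radius is a simple root of the equation $h(\cos^2(d_{ij}/R'))=0$}. This proves (b).

Now let $\Delta(n)\ge2$, and suppose that (c) fails on a set of positive measure. The pairs $(p,\lambda)$ with $p\in\mathcal U$, $0<\lambda\ne1$ and $(\cos^2\lambda\theta_e)_e\in X$ form an analytic set, hence a countable union of analytic submanifolds. By Sard's theorem one of them projects submersively to $\mathcal U$ at some point. This gives an analytic solution $\lambda(p)\neq1$ on a ball. The functions $\zeta'_e=\exp(2i\lambda\theta_e)$ satisfy $\trdeg\C(\zeta')\le D$.

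{\it Suppose first that $\lambda$ is not a rational constant.} Let $r$ be the dimension of the $\mathbb Q$-span of the $2K$ functions $\theta_e$, $\lambda\theta_e$ modulo constants. Applying (\ref{ax}) to a basis chosen among them gives
\begin{equation}\label{count}
r+D\le\trdeg\C(\theta,\lambda)+2D .
\end{equation}
If $r=2K$, then $\trdeg\C(\theta,\lambda)\le K+1$ yields $K\le D+1$.

If $r<2K$, then $\lambda\,\alpha(\theta)=\beta(\theta)+c$ for rational linear forms $\alpha\ne0$ and $\beta$ and a constant $c$. If $\lambda$ were constant, linear independence would make it rational. So $\lambda=(\beta+c)/\alpha$ is a nonconstant rational function of the algebraically independent $\theta_e$. Its denominator fixes the relation up to a factor. Thus $r=2K-1$ and $\trdeg\C(\theta,\lambda)=K$, and (\ref{count}) again yields $K\le D+1$. Both cases contradict $\Delta(n)\ge2$.

{\it Suppose next that $\lambda=a/b\ne1$, with $a,b$ coprime positive integers.} Let $Z\subset(\C^*)^K$ be the Zariski closure of $\zeta(\mathcal U)$. It is irreducible of dimension $D$. Write $[r]$ for the $r$th power map.

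The preimage of $X$ in the torus is the union of the sets $\sigma Z$, where $\sigma$ inverts some of the coordinates. So $\zeta'$ takes values in one $\sigma Z$. From $\zeta^a=\zeta'^{\,b}$ we get $[a]Z=[b]\sigma Z$, both sides being irreducible of dimension $D$. The maps involved commute, so $[a^k]Z=[b^k]Z$ for every even $k>0$.

Project to a minimal algebraically dependent set of the $\zeta_e$, say $s$ of them. The closure of the image of $Z$ is an irreducible hypersurface $Y\subset(\C^*)^s$, and $[a^k]Y=[b^k]Y$. Its stabilizer $\Gamma$ in the torus has dimension at most $s-2$. Otherwise $Y$ would be a coset of a subtorus, which would give a linear relation among the $\theta_e$. So the subgroup $\Gamma_r$ of elements with $r$th power $1$ has order $O(r^{s-2})$.

Let $\nu(Y)>0$ be the difference between the highest and lowest exponents of some variable in the equation of $Y$. The map $[r]$ is unramified, and $[r]^{-1}[r]Y$ is the union of $r^s/|\Gamma_r|$ translates of $Y$. Comparing equations, as in the degree formula of \cite{Hindry}, gives
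\[
\nu([r]Y)=\frac{r^{s-1}}{|\Gamma_r|}\,\nu(Y).
\]
So the fraction has the same value at $r=a^k$ and at $r=b^k$. Since $|\Gamma_r|$ divides $r^s$, this value involves only primes dividing both $a$ and $b$, and hence equals $1$. Thus $|\Gamma_r|=r^{s-1}$ for arbitrarily large $r$, a contradiction. This proves (c). \qed

\medskip\noindent{\bf Measurement of the geometric phases.}
We prove Theorem \ref{T3}. Let $\Delta(n)<0$. By permutation symmetry, the generic rank of $(df,d\gamma_{ijk})$ is the same for all triples. If it equalled $K$, then $df$ together with all the $d\gamma_{ijk}$ would have generic rank $K$. But these functions determine the point of $\mathcal G$, so that rank is $D>K$. Hence, at almost every $p$, each $d\gamma_{ijk}$ is nonzero on the tangent space of the smooth fibre of $f$. This is (a).

If $\Delta(n)\ge0$, the semialgebraic map $\mathcal G\to f(\mathcal U)$ joins two sets of the same dimension $D$. Its fibres are finite outside a subset of $f(\mathcal U)$ of smaller dimension. The preimage of that subset in $\mathcal U$ is null by Theorem \ref{T1}. This is (b).

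For (c), put $k=n-1\ge2N+1$, and let $p$ now denote the first $k$ states. Suppose that any $N+1$ of them are linearly independent. Define
\begin{equation}
\phi_p:CP(N)\times CP(N)\to CP(k),\qquad
(x,y)\mapsto[\,y^Tx:y^TP_1x:\dots:y^TP_kx\,].
\end{equation}
At $y=\bar x$ this map lists the transition probabilities from the state $x$ to the $p_i$.

Each form $y^TP_ix$ is the product $(y^T\Psi_i)(\Psi_i^\dagger x)$. At most $N$ factors of each kind can vanish at one point. So the forms have no common zero, and $\phi_p$ is a finite morphism onto an irreducible variety $X_p$ of dimension $2N$. Call $p$ {\it good} if in addition $\phi_p$ is birational onto $X_p$.

{\it Almost every $p$ is good.} The forms $y^TP_ix$ with $i\le2N$ have finitely many common zeros. At each, $x$ is orthogonal to $N$ of these states and $\bar y$ to the other $N$. For generic states, $y^Tx\ne0$ at all these zeros. The first $2N+1$ coordinates of $\phi_p$ then define a finite map onto $CP(2N)$, of some degree $r$.

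Take a fibre with $r$ distinct points on which $y^Tx\ne0$. They give $r$ distinct matrices $xy^T/y^Tx$. Projectors span all matrices, so for almost every $P_{2N+1}$ the next coordinate separates these points. The finite projection $X_p\to CP(2N)$ then has a fibre with at least $r$ points, and so has degree at least $r$. Hence $\phi_p$ has degree one.

Being good is a semialgebraic and unitarily invariant condition. So the tuples that are not good give a subset of $\mathcal G$ of smaller dimension, and the same holds for its image under $f$. Apply Theorem \ref{T1} and part (b) to $k$ states. For almost every $p$, the tuples $q$ with $f(q)=f(p)$ are then {\it all good}, and finitely many up to unitary maps.

Fix such $p$ and $q$, and let $Q_i$ be the projectors of $q$. Suppose that, for a set of states $x$ of positive measure, there is a state $x'$ with $f(q,x')=f(p,x)$. The corresponding points $(x,\bar x)$ are Zariski dense in $CP(N)\times CP(N)$, so $X_p=X_q$. Both $\phi_p$ and $\phi_q$ are finite birational maps from a smooth variety, and thus are normalizations of $X_p$. So they differ by an automorphism of $CP(N)\times CP(N)$.

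Such an automorphism has the form $(x,y)\mapsto(Ax,By)$ with $A,B$ invertible, possibly composed with the exchange of $x$ and $y$. The exchange is absorbed by replacing $q$ with its complex conjugate. After rescaling $B$, comparison of the coordinates gives
\[
B^TA=1,\qquad B^TQ_iA=P_i,\qquad\text{so that}\quad Q_i=AP_iA^{-1}.
\]
Since $P_i$ and $Q_i$ are Hermitian, $A^\dagger A$ commutes with every $P_i$. It therefore has $k\ge N+2$ eigenvectors in general position, and is a scalar. Thus $q$ is a unitary or antiunitary image of $p$.

Consequently, for almost every last state $x$, every tuple with the same probabilities as $(p,x)$ is a unitary or antiunitary image of some $(p,x')$. Since $\phi_p$ is birational, $x'=x$ for almost every $x$. The set of exceptional $n$-tuples is semialgebraic, hence measurable, and Fubini's theorem completes the proof. \qed

\section{Discussion}

The expansion (\ref{flat}) explains the size of the threshold. At leading order the distances see only a Euclidean space of dimension $2N$, and $2N+1$ states fix a frame in it. A further $m$ states supply $m(m+1)/2$ flat identities. Their first curvature correction contains $\omega^2$, and so depends on the $N(N-1)$ parameters of the complex structure. All these parameters must be eliminated before an equation for the curvature remains. This requires $m\approx\sqrt2\,N$.

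The flat alternative considered in \cite{Leifer} can be excluded with fewer states when $N$ is large. The argument after (\ref{ax}) shows, for every $n$, that the $\theta_{ij}$ are algebraically independent. Any $2N+4$ points of the flat space $\C^{N+1}$ satisfy the Cayley--Menger identity \cite{Blumenthal}. So the arcs between $2N+4$ generic states are not the chords of any configuration in that space, at any scale. Measuring the value of the curvature takes $n_*(N)$ states.

Our statements concern exact data, a known dimension, and states with no prescribed relation among them. Special preparations can do with fewer states, for example four states known to lie on one Bloch sphere. We give no error bounds or reconstruction algorithm. We also make no claim about the identification of the curvature with a coupling constant, or the construction of spacetime, proposed in \cite{Leifer}.

Two borderline questions remain. When $\Delta(n)=1$, we have shown only that finitely many values of the curvature are possible. At the least $n$ with $\Delta(n)\ge0$, we have shown only that finitely many configurations are possible. For all larger $n$ the configuration is unique up to a Wigner symmetry, and for all smaller $n\geq 2N+1$ it is not determined even locally.

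\end{document}
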